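\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,fullpage}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\D}{\mathfrak D}
\newcommand{\Sym}{\mathfrak S}
\newcommand{\E}{\mathbb E}
\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathbb Q}
\newcommand{\diag}{\mathrm{diag}}

\title[Growth of restricted Dumont permutations]{Restricted Dumont permutations, alternating tableaux, and growth rates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove an analogue of Regev's theorem for Dumont permutations of the second kind. For every $d\ge2$, we find the growth rate and the polynomial exponent of the number of those with no decreasing subsequence of length $d+1$. The growth rate per entry is $2m^2$ if $d=2m$, and $m(2+\sqrt{4m^2+1})$ if $d=2m+1$. A typical such permutation has $O(\log n)$ fixed points in the first case and an explicit positive density of them in the second. For odd $d\ge5$, the generating function refined by entries on the diagonal and subdiagonal is not D-finite. Finally, for both kinds of Dumont permutations and every indecomposable pattern of length at least $3$, we bound the growth rate above and below by fixed powers of the Stanley--Wilf limit.
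\end{abstract}

\maketitle

\section{Preliminaries}

Burstein, Elizalde and Mansour \cite{BEM} set out to find Dumont counterparts of the enumerative theorems on restricted permutations, and they did so for several short patterns. The basic classical theorem on long patterns is Regev's asymptotic count of the permutations without a long monotone subsequence. The purpose of this paper is to prove its counterpart for Dumont permutations of the second kind, and to compare Dumont growth rates with the classical ones for almost all other patterns.

\subsection{Patterns}
A permutation \emph{contains} $\tau$ if one of its subsequences has the same relative order as $\tau$, and \emph{avoids} $\tau$ otherwise. Let $\Sym_n(\tau)$ be the set of $\tau$-avoiding permutations of length $n$. We draw $\pi$ as the set of dots in the cells $(i,\pi(i))$ of a square board, and we write $J_k=k\cdots21$. A pattern is \emph{indecomposable} if it is not a direct sum of two shorter ones.

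By \cite{Arratia,MT}, the \emph{Stanley--Wilf limit} $L(\tau)=\lim|\Sym_n(\tau)|^{1/n}$ exists and is finite. For decreasing patterns, Regev \cite{Regev} proved that
\[
|\Sym_n(J_{d+1})|\sim \mathrm{const}\cdot d^{2n}n^{-(d^2-1)/2},
\]
and Gessel \cite{Gessel} showed that the generating function is D-finite. Most patterns behave very differently. Following Fox \cite{Fox}, Geneson \cite{Geneson} proved that $L(\tau)\le\exp(k^{1/2+o(1)})$ for all $\tau$ of length $k$, and that $L(\tau)\ge\exp(c\sqrt k)$ for almost all of them.

\subsection{Dumont permutations}
The set $\D^1_{2n}$ of \emph{Dumont permutations of the first kind} consists of the $\pi\in\Sym_{2n}$ whose descent tops are exactly the even values. The set $\D^2_{2n}$ of those \emph{of the second kind} consists of the $\pi\in\Sym_{2n}$ such that $\pi(i)\ge i$ exactly when $i$ is odd. Both sets are counted by Genocchi numbers \cite{Dumont}. We write $\D^i_{2n}(\tau)$ for their $\tau$-avoiding members. With $C_n$ denoting the Catalan numbers, the earlier results closest to ours are these:
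\begin{itemize}
\item $|\D^2_{2n}(321)|=C_n$ \cite{Mansour}, and these permutations have no fixed points \cite{BEM};
\item $|\D^2_{2n}(231)|=2^{n-1}$ and $|\D^2_{2n}(3142)|=C_n$ \cite{Bur};
\item $\D^2_{2n}(4132)$ and $\D^2_{2n}(2143)$ are enumerated in \cite{BEM}.
\end{itemize}
Further results on patterns of length $4$ appear in \cite{BJ}. We will keep track of
\[
\diag(\pi)=|\{i:\pi(i)=i\}|+|\{i:\pi(i)=i-1\}|,
\]
the sum of two statistics studied in \cite{BEM}.

In Section~\ref{sec:tab} we encode $\D^2_{2n}(J_{d+1})$ by lattice walks. The encoding works for any prescribed set of weak excedances.

Section~\ref{sec:main} contains the main result. With $m=\lfloor d/2\rfloor$, we show that
\begin{equation}\label{eq:intro}
|\D^2_{2n}(J_{d+1})|=\gamma_d^{\,2n}\,n^{-\alpha_d}(\log n)^{O(1)},\qquad
\gamma_d=\begin{cases}2m^2,&d\text{ even},\\ m\bigl(2+\sqrt{4m^2+1}\bigr),&d\text{ odd},\end{cases}
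\end{equation}
where $\alpha_d$ is given by the first Dirichlet eigenvalue of a spherical polytope. Here and below, $(\log n)^{O(1)}$ is a factor lying between two fixed powers of $\log n$. Table~\ref{tab} lists the first values of $\gamma_d$. We then find the typical number of fixed points, and we show that for odd $d\ge5$ the generating function by length and $\diag$ is not D-finite.

In Section~\ref{sec:general} we turn to an arbitrary indecomposable pattern and to both kinds of Dumont permutations. We deduce that the growth rate is $\exp(k^{1/2+o(1)})$ for almost all patterns of length $k$.

We do not obtain exact growth rates for the first kind or for nonmonotone patterns. Nor do we remove the logarithmic factor in \eqref{eq:intro}, or decide whether the unrefined generating functions are D-finite.

\begin{table}[h]
\begin{tabular}{c|cccccc}
$d$&$2$&$3$&$4$&$5$&$6$&$7$\\ \hline
all permutations \cite{Regev}&$4$&$9$&$16$&$25$&$36$&$49$\\
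second kind (Theorem~\ref{thm:main})&$2$&$2+\sqrt5$&$8$&$4+2\sqrt{17}$&$18$&$6+3\sqrt{37}$
\end{tabular}
\medskip
\caption{Growth rates per entry for the pattern $J_{d+1}$}\label{tab}
\end{table}

\section{Dumont permutations and alternating tableaux}\label{sec:tab}

Fix $d\ge2$. A \emph{staircase} is a weakly decreasing vector $\nu\in\mathbb Z^d$. An \emph{alternating tableau} of order $N$ is a walk of $2N$ steps on staircases, from $0$ to $0$, in which each odd step raises one coordinate by $1$ and each even step lowers one coordinate by $1$. These objects are due to Stembridge \cite{Stem}. Closely related correspondences with permutations appear in \cite{BMP,PRW}. We include a proof because we need the three properties below.

\begin{theorem}\label{thm:bij}
There is a bijection from $\Sym_N(J_{d+1})$ to the alternating tableaux of order $N$ such that
\begin{enumerate}
\item $\pi(t)\ge t$ if and only if step $2t-1$ raises a nonnegative coordinate;
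\item $\pi(t)=t$ if and only if steps $2t-1,2t$ move one coordinate along $0\to1\to0$;
\item $\pi(t+1)=t$ if and only if steps $2t,2t+1$ move one coordinate along $0\to-1\to0$.
\end{enumerate}
\end{theorem}

\begin{proof}
We use growth diagrams in the following form \cite[Section 2]{Kra}. Place dots on a Ferrers board, at most one in each row and column. Label each lattice point of the stepped boundary by the Robinson--Schensted shape of the dots in the rectangle that it spans with the corner of the board. This is a bijection from placements to sequences of partitions that begin and end with $\emptyset$, gain at most one box when the rectangle gains a line, and lose at most one box when it loses a line. The label changes exactly when that line has a dot on the board. The number of rows $\ell(\lambda)$ of a label is the length of a longest decreasing sequence of dots in its rectangle.

Cut the board of $\pi$ into two Ferrers boards along the path $(0,0),(1,0),(1,1),(2,1),\dots,(N,N)$. At a point $(a,b)$ of the path, let $\lambda$ be the shape of the entries with position at most $a$ and value greater than $b$. Let $\mu$ be the shape of the entries with position greater than $a$ and value at most $b$. Two placements combine into a permutation precisely when each step changes exactly one of $\lambda$ and $\mu$. Step $2t-1$ adds a box to $\lambda$ if $\pi(t)\ge t$, and otherwise removes one from $\mu$. Step $2t$ removes a box from $\lambda$ or adds one to $\mu$.

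We claim that the longest decreasing subsequence of $\pi$ has length $\max(\ell(\lambda)+\ell(\mu))$, the maximum being taken along the path. Decreasing sequences in the two rectangles at $(a,b)$ can be concatenated, which gives one inequality. Conversely, a decreasing subsequence consists of weak excedances followed by deficiencies. Let $(i,j)$ be its last weak excedance and $(i',j')$ its first deficiency. Then it lies in the two rectangles at $(j',j')$ if $j'\ge i$, and in those at $(i,i-1)$ if $j'<i$. If only one type of entry occurs, we use whichever of these two points is defined.

Thus $\pi$ avoids $J_{d+1}$ exactly when every pair $(\lambda,\mu)$ can be written as a staircase
\[
(\lambda_1,\lambda_2,\dots,0,\dots,0,\dots,-\mu_2,-\mu_1)\in\mathbb Z^d.
\]
This gives the bijection and property (1).

For (2), consider the word that defines $\lambda$ at $(t,t-1)$. If $\pi(t)=t$, its last entry is also its smallest. Steps $2t-1$ and $2t$ then insert and delete this entry, so they create and remove a row. Conversely, suppose that these steps create and remove a row. Then both the last entry and the smallest entry of the word belong to every longest decreasing subsequence. Each must be its final term, so they coincide and $\pi(t)=t$. The proof of (3) is the same, using the first and the largest entries of the word that defines $\mu$ at $(t,t)$.
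\end{proof}

A \emph{Dumont walk} is a walk on staircases made of \emph{rounds}, each consisting of four steps:
\[
\begin{array}{ll}
A:\ \text{raise a nonnegative coordinate},\qquad&B:\ \text{lower a coordinate},\\
C:\ \text{raise a negative coordinate},&D:\ \text{lower a coordinate}.
\end{array}
\]
A \emph{diagonal pair} is a pair of steps $AB$ moving a coordinate along $0\to1\to0$, or a pair $BC$ moving a coordinate along $0\to-1\to0$.

\begin{corollary}\label{cor:walk}
The set $\D^2_{2n}(J_{d+1})$ is in bijection with the Dumont walks of $n$ rounds from $0$ to $0$, and $\diag$ becomes the number of diagonal pairs.
\end{corollary}

For example, when $d=3$ there are $1$, $3$ and $15$ such walks for $n=1,2,3$. We will need some short connecting walks.

\begin{lemma}\label{lem:connect}
Let $\nu$ be a staircase with sum $0$, and let $t\ge\|\nu\|_1$. There are Dumont walks of $t$ rounds from $0$ to $\nu$ and from $\nu$ to $0$.
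\end{lemma}

\begin{proof}
If $B$ lowers the last coordinate and $C$ raises it again, then $A$ and $D$ can add one box to each of $\lambda$ and $\mu$, or they can cancel each other. If $A$ raises the first coordinate and $B$ lowers it again, then $C$ and $D$ can remove one box from each of $\mu$ and $\lambda$.
\end{proof}

\section{Dumont permutations avoiding a decreasing pattern}\label{sec:main}

In this section we fix $d\ge2$, $m=\lfloor d/2\rfloor$ and $\frac12<q\le1$. Constants may depend on $d$ and $q$. Put
\[
a_n(q)=\sum_{\pi\in\D^2_{2n}(J_{d+1})}q^{\diag(\pi)}.
\]
Let $v_0$ be the positive root of $mv^2+qv=m$, and define
\[
\Lambda=\begin{cases}4m^4,&d\text{ even},\\ m(1+mv_0)(2m+v_0)^2/v_0,&d\text{ odd}.\end{cases}
\]
Let $\kappa=\frac14$ for even $d$, and let $\kappa$ be given by \eqref{eq:kappa} below for odd $d$. In the Euclidean space of triples $(\xi,\eta,r)\in\R^m\times\R^m\times\R$ with $\sum\xi_i=\sum\eta_i=0$, consider the cone
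\begin{equation}\label{eq:cone}
\xi_1>\dots>\xi_m>-r\sqrt{\kappa/m},\qquad r\sqrt{\kappa/m}>\eta_1>\dots>\eta_m.
\end{equation}
For $m\ge2$, let $\omega$ be the first Dirichlet eigenvalue of the Laplacian on its intersection with the unit sphere. For $m=1$, let $\omega=0$.

\begin{theorem}\label{thm:main}
We have $a_n(q)\le\Lambda^n$ for all $n$, and
\[
a_n(q)=\Lambda^n\,n^{-\alpha}(\log n)^{O(1)},\qquad\text{where }\ \alpha=1+\sqrt{\omega+(m-\tfrac32)^2}.
\]
\end{theorem}

\begin{remark}\label{rem:q1}
Let $q=1$ and $s=\sqrt{4m^2+1}$. Then $v_0=2m/(s+1)$ and $1+mv_0=m/v_0$. Hence $\Lambda=m^2(s+2)^2$ for odd $d$, and we obtain \eqref{eq:intro}. For $d=2$ the theorem gives $\Lambda=4$ and $\alpha=\frac32$, as it should for the Catalan numbers.
\end{remark}

When $d$ is odd, we call $h=\nu_{m+1}$ the \emph{middle coordinate} of a staircase. The remaining coordinates $y=(y_1,\dots,y_{2m})$ are called \emph{outer}. When $d$ is even, all coordinates are outer. The idea of the proof is that $m$ outer coordinates are nearly always positive and the other $m$ negative, while the middle coordinate stays close to $0$. In that situation the numbers of outer coordinates available to the four steps are
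\[
c_A=m,\qquad c_B=2m,\qquad c_C=m,\qquad c_D=2m.
\]

\subsection{The middle coordinate}
Suppose that $d$ is odd. A \emph{middle walk} is a walk on $\mathbb Z$ that starts at $0$ and takes steps of types $A,B,C,D$ in cyclic order. At a step of type $S$, it either \emph{rests}, with weight $c_S$, or moves as that type permits, with weight $1$. Each diagonal pair contributes a further factor $q$. A \emph{block} is a middle walk stopped at the first $D$ step in which it rests at $0$. We write $T$ for its number of rounds and $n_S$ for its number of moves of type $S$. The next lemma is a renewal description of the kind familiar from pinning models \cite{Giacomin}.

\begin{lemma}\label{lem:block}
Give each block the mass $\Lambda^{-T}$ times its weight.
\begin{enumerate}
\item These masses form a probability distribution, under which $T$ has an exponential moment.
\item In a concatenation of independent blocks, each possible next round has conditional probability at least some constant $c>0$, whatever the past.
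\item There is an involution on blocks that preserves $T$ and the weight, exchanges $n_A$ with $n_C$, and exchanges the two types of diagonal pairs.
\end{enumerate}
\end{lemma}

\begin{proof}
Record the height $h$ by $z^{-h}$. From any $h\ne0$, the steps $ABC$ contribute the factor $m(m+z^{-1})(2m+z)$. From $h=0$ there is an additional term $(q-1)m$, which corrects the weight of up--down--rest, and a term $qm$ for rest--down--up. Put $\varphi(z)=m(1+mz)(2m+z)^2$. The generating function $R$ of middle walks, with $x$ marking rounds, is therefore
\[
R=\frac{1+x(2q-1)m(2m+z)R_0}{1-x\varphi(z)/z},\qquad\text{where } R_0=[z^0]R.
\]
Let $v=v(x)$ be the power series with $v=x\varphi(v)$. By Lagrange inversion, every power series $f$ satisfies
\[
[z^0]\frac{f(z)}{1-x\varphi(z)/z}=\frac{f(v)}{\Delta},\qquad
\Delta=1-x\varphi'(v)=\frac{2m-v-2mv^2}{(1+mv)(2m+v)}.
\]
Thus $\Delta R_0=1+x(2q-1)m(2m+v)R_0$, which gives
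\[
R_0=\frac{(1+mv)(2m+v)}{2(m-qv-mv^2)}.
\]
Deleting the last step of a nonempty walk divides its contribution by $2m+z$. So the concatenations of blocks have generating function
\[
G=1+[z^0]\frac{2m(R-1)}{2m+z}=\frac{2m}{2m+v}R_0=\frac{m(1+mv)}{m-qv-mv^2},
\]
and single blocks have generating function
\begin{equation}\label{eq:block}
b(x,q)=1-\frac1G=\frac{v(m^2+q+mv)}{m(1+mv)}.
\end{equation}
The function $v(x)$ is analytic and increasing on $[0,x_c)$, where $x_c$ is the point at which $\Delta$ vanishes. By Pringsheim's theorem, $b$ converges on this interval. At $v=v_0$ we have
\begin{equation}\label{eq:Delta}
\Delta=\frac{(2q-1)v_0}{(1+mv_0)(2m+v_0)}>0.
\end{equation}
Hence $x_0=v_0/\varphi(v_0)=1/\Lambda$ is less than $x_c$, and $b(x_0,q)=1$. This proves (1).

Let $\psi(h)$ be the total mass of the ways to finish a block from height $h$ at the start of a round. It is finite and positive, and $\psi(0)=1$. A round of weight $w$ from $h$ to $h'$ has conditional probability $x_0w\psi(h')/\psi(h)$. Both neighbors of $h$ can be reached in one round, so the ratios $\psi(h\pm1)/\psi(h)$ are bounded above, and hence also below. This proves (2).

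For (3), remove the final rest, reverse time, negate all heights, and restore the final rest.
\end{proof}

With expectations taken over one block, we now define
\begin{equation}\label{eq:kappa}
\kappa=\frac14+\frac{\E(n_A-n_C)^2}{8\,\E(T-n_A)}.
\end{equation}
For even $d$ we agree that the middle walk always rests, so that every round is a block, of weight $4m^4=\Lambda$. Lemma~\ref{lem:block} and \eqref{eq:kappa} then hold for both parities.

\subsection{The outer coordinates}
We have to show that the outer coordinates gain nothing by changing sign. Let $p$ be the number of nonnegative outer coordinates, and let $\bar p=2m-p$. Before a step of type $S$, we give the state the weight $g_S(p)$, where
\[
g_A(p)=g_D(p)=\frac{\min(p,m)}m,\qquad
g_B(p)=\frac{\min(\bar p+\frac1{2m},m)}m,\qquad
g_C(p)=\frac{\min(\bar p,m)}m.
\]
Let $S'$ denote the type that follows $S$. A move is \emph{legal} if it produces a staircase.

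\begin{lemma}\label{lem:weights}
If $p'$ denotes the value of $p$ after a move, then
\begin{equation}\label{eq:super}
\sum_{\text{legal outer moves of type }S}g_{S'}(p')\le c_S\,g_S(p).
\end{equation}
If the middle coordinate can move at a step of type $S$, then $g_{S'}(p)\le g_S(p)$.
\end{lemma}

\begin{proof}
At $A$ there are at most $p$ moves, and none of them changes $p$. For $p\le m$ we have $p\,g_B(p)=m\,g_A(p)$. For $p>m$ we use $p\bar p+p/(2m)\le m^2$.

At $B$ there are at most $2m$ moves. At most one of them decreases $p$, since only the last zero of a staircase can be lowered. The sum is at most $2m$ for $p\le m$, and at most $(2m\bar p+1)/m$ for $p>m$.

At $C$ there are at most $\bar p$ moves, and at most one of them increases $p$. The sum is at most $\bar p$ for $p\ge m$, and at most $(p\bar p+1)/m\le m$ for $p<m$.

At $D$ the inequality holds because $g_A$ is nondecreasing.

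Finally, a middle move at $A$ forces $p\ge m$, so $g_A=1$. A middle move at $C$ forces $p\le m$, so $g_C=1$. We always have $g_C\le g_B$ and $g_A=g_D$.
\end{proof}

This allows us to define a \emph{killed walk} on staircases, starting at $0$. Its middle coordinate follows a concatenation of independent blocks.
\begin{itemize}
\item When the middle coordinate moves, the walk dies if the move is illegal, and otherwise survives with probability $g_{S'}(p)/g_S(p)$.
\item When the middle coordinate rests, each legal outer move is made with probability $g_{S'}(p')/(c_Sg_S(p))$, and the walk dies with the remaining probability.
\end{itemize}

Along a Dumont walk from $0$ to $0$, the weights $g_S$ are positive and their ratios telescope. Its last step lowers the first coordinate, so it ends a block. If it has $n$ rounds, its probability is therefore $\Lambda^{-n}q^j$, where $j$ counts the diagonal pairs of the middle coordinate. Since $q\le1$, we get
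\begin{equation}\label{eq:dom}
\Lambda^{-n}a_n(q)\le\Pr(\text{the killed walk is alive and at $0$ after $n$ rounds}).
\end{equation}
In particular, $a_n(q)\le\Lambda^n$.

Call a state \emph{marginal} if it does not satisfy $y_m>0>y_{m+1}$.

\begin{lemma}\label{lem:marginal}
The probability that the killed walk makes at least $r$ visits to marginal states is $O(e^{-cr})$ for some $c>0$.
\end{lemma}

\begin{proof}
It suffices to show that from any marginal state the walk dies within $12$ steps with probability bounded below. By Lemma~\ref{lem:block}(2), we may condition on the middle coordinate resting during these steps. The probabilities of all outer moves and of death then belong to a fixed finite set. So we only need to reach, with positive probability, a state where \eqref{eq:super} is strict.

If $\bar p=0$, the state is $0$ before $A$, or $(1,0,\dots,0)$ before $B$ or $D$. The first of these can be reached from the others in at most three steps. There only one coordinate can be raised, and \eqref{eq:super} is strict. This covers every marginal state when $m=1$.

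Now let $m\ge2$. We may assume that for the next eight steps every reachable state has $\bar p>0$. We may also assume that all the moves counted in the proof of Lemma~\ref{lem:weights} are legal in these states, since otherwise \eqref{eq:super} is strict. By raising $y_1$ at $A$ and moving $y_{2m}$ at the other steps, we can wait for any type of step without changing $y_m$ or $y_{m+1}$.

If $y_{m+1}\ge0$, then $m<p<2m$, and the inequality at $A$ is strict. Otherwise $y_m\le0$ and $p\le m$, and we wait for $D$. If an outer coordinate is $0$, lowering it decreases $g_A$, so the inequality at $D$ is strict. If none is $0$, then $p<m$, and we lower $y_{p+1}$ at the next $B$. After that no outer coordinate equals $-1$, so the sum at $C$ is at most $p\bar p/m<m$.
\end{proof}

\subsection{Walks in a cone}
We compare the killed walk with a \emph{free walk}, which has the same middle coordinate. Whenever the middle coordinate rests, the free walk moves a uniformly chosen outer coordinate: one of the first $m$ at $A$, one of the last $m$ at $C$, and any one at $B$ or $D$. No order or sign condition is imposed.

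Let $X$ be its outer increment over one block. This vector lies in the hyperplane $V=\{y:\sum y_i=0\}$. Given the middle walk of the block, $H=X_1+\dots+X_m$ has mean $(n_C-n_A)/2$ and variance $(2T-n_A-n_C)/4$. Lemma~\ref{lem:block}(3) and the symmetry within each half of the coordinates give $\E(X\mid T)=0$. Each half is moved $U=2\E(T-n_A)$ times on average, and $\operatorname{Var}H=\kappa U$. The sum-zero components of the two halves have covariance $U/m$ times the identity, and they are uncorrelated with each other and with $H$. Normalizing the covariance of $X$ therefore maps
\[
K=\{y\in V: y_1>\dots>y_m>0>y_{m+1}>\dots>y_{2m}\}
\]
onto the cone \eqref{eq:cone}.

As in \cite{DW}, we pass to Brownian motion by a coupling. Fix $z\in K$ at distance at least $3$ from $\partial K$. Let $K'$ be the cone spanned by the closed ball $\mathcal B(z,2)$ in $V$. We use two known facts.

First, let $W$ be Brownian motion with the covariance of $X$, and let $k_t$ be its transition density when killed on leaving $K$. For $x,y\in K'\setminus\{0\}$ with $|x|,|y|=O(\sqrt t)$, we have
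\begin{equation}\label{eq:heat}
k_t(x,y)\asymp t^{-\alpha}(|x||y|)^{\alpha-m+1/2}.
\end{equation}
This follows from the Bessel expansion of $k_t$ in \cite{BS}. Its first term dominates when $|x||y|/t$ is small, and scaling, continuity and positivity cover the remaining range. For $m=1$ it follows from the reflection principle.

Second, let $S_j$ and $T_j$ be the total increment and the total number of rounds in the first $j$ blocks, and put $\bar T=\E T$. The multidimensional Koml\'os--Major--Tusn\'ady theorem \cite{Zaitsev} applies to independent, identically distributed vectors with an exponential moment. For a suitable constant $M$ and every large $t$, it gives a coupling of $(S_j,T_j-j\bar T)$ with a Brownian motion $(W,W')$ of the same covariance such that, outside an event of probability $t^{-\alpha-2}$,
\begin{equation}\label{eq:kmt}
|S_j-W_j|+|T_j-j\bar T-W'_j|\le M\log t\qquad(j\le2t).
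\end{equation}
Increasing $M$, we may also require that, in this range, block lengths and oscillations of $(W,W')$ on unit intervals are at most $M\log t$. Since $\E(X\mid T)=0$, the motions $W$ and $W'$ are independent. For even $d$ we have $W'=0$.

\begin{lemma}\label{lem:upper}
We have $a_n(q)\le\Lambda^nn^{-\alpha}(\log n)^{C}$ for some $C$ and all large $n$.
\end{lemma}

\begin{proof}
At a state that is not marginal, each outer move is at most as likely for the killed walk as for the free walk. We can thus couple them so that, while the killed walk lives, their moves differ only at marginal states.

Suppose that the event in \eqref{eq:dom} occurs. By Lemma~\ref{lem:marginal}, after discarding probability $n^{-\alpha-2}$ we may assume that there were only $O(\log n)$ marginal visits. Then $n=T_N$ for some $N\le n$, the points $S_0,\dots,S_N$ lie within $O(\log n)$ of $K$, and $|S_N|=O(\log n)$. The event $N<n/(2\bar T)$ is exponentially unlikely. By \eqref{eq:kmt} we may further assume that, for some $\rho$ of order $\log n$,
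\[
W_t+\rho z\in K\ \ (0\le t\le N),\qquad |W_N|\le\rho,\qquad |W'_N+N\bar T-n|\le\rho.
\]
For each $N\ge n/(2\bar T)$, the first two conditions have probability at most $n^{-\alpha}\rho^{O(1)}$ by \eqref{eq:heat}. The third is independent of them, and its probabilities sum over $N$ to $O(\rho)$.
\end{proof}

For the lower bound, identify an integer point of $\overline K$ with the staircase that has these outer coordinates and, if $d$ is odd, middle coordinate $0$. Let $Z_t(x,y)$ be the total weight of the Dumont walks of $t$ rounds from $x$ to $y$, where each round has weight $\Lambda^{-1}$ and each diagonal pair has weight $q$. Then $Z_n(0,0)=\Lambda^{-n}a_n(q)$ and $Z_{t+t'}(x,w)\ge Z_t(x,y)Z_{t'}(y,w)$.

\begin{lemma}\label{lem:lower}
There is a constant $C$ with the following property. Let $t$ be large, let $\rho,\rho'\in[C\log t,\sqrt t\,]$, and let $x\in\mathcal B(\rho z,\rho)$ be an integer point. Then
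\[
Z_{t'}(x,y)\ge t^{-\alpha}(\rho')^{-C}
\]
for some integer point $y\in\mathcal B(\rho'z,\rho')$ and some $t'$ with $|t'-t|\le C\log t$.
\end{lemma}

\begin{proof}
Let $\sigma=M'\log t$, where $M'$ is large compared with $M$, and take $C$ large compared with $M'$. Let $N$ be the first integer with $W'_N+N\bar T\ge t$. It is independent of $W$, and it lies in $[t/(2\bar T),2t]$ with probability at least $\frac12$.

The translates of $\mathcal B(\rho z,\rho)$ and $\mathcal B(\rho'z,\rho')$ by $-\sigma z$ lie in $K'$. So by \eqref{eq:heat}, with probability at least $ct^{-\alpha}$ the path $x+W$ stays in $K+\sigma z$ until time $N$ and ends in $\mathcal B(\rho'z,\rho'/2)$. This is much larger than the probability that the coupling fails.

When the coupling also holds, the free walk from $x$ ends its $N$th block in $\mathcal B(\rho'z,\rho')$, and $|T_N-t|\le C\log t$. At every intermediate step its coordinates, including the middle one, are strictly decreasing, with $y_m>1$ and $y_{m+1}<-1$. It is therefore a Dumont walk with no outer diagonal pair, and its probability equals its weight in $Z$. There are only $(\rho')^{O(1)}$ possibilities for its endpoint and number of rounds, and we choose the most likely one.
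\end{proof}

Now put $\rho_2=C\log n$, $t=\lceil\rho_2^2\rceil$ and $\rho_1=C\log(5t)$, and write $\mathcal B_i=\mathcal B(\rho_iz,\rho_i)$. We build closed walks in five stages:
\[
0\longrightarrow\mathcal B_1\longrightarrow\mathcal B_2\longrightarrow\mathcal B_2\longrightarrow\mathcal B_1\longrightarrow0.
\]
The first stage takes $O(\rho_1)$ rounds by Lemma~\ref{lem:connect}. For the second and third we apply Lemma~\ref{lem:lower} with times $t$ and $n-4t$. This leaves $r=3t+O(\log n)$ rounds. For the fourth we apply it with time $r-C'\rho_1$. If $C'$ is a large constant, Lemma~\ref{lem:connect} then completes the walk in exactly the $O(\rho_1)$ rounds that remain.

The third stage has weight at least $n^{-\alpha}\rho_2^{-C}$. Since $\rho_1=O(\log\log n)$, each of the others has weight at least a fixed negative power of $\log n$. Together with Lemma~\ref{lem:upper}, this proves Theorem~\ref{thm:main}.

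\subsection{Fixed points}
The middle coordinate accounts for a visible difference between even and odd $d$.

\begin{theorem}\label{thm:fix}
Let $\pi$ be uniformly distributed in $\D^2_{2n}(J_{d+1})$. With probability tending to $1$, the number of fixed points of $\pi$ is $O(\log n)$ if $d$ is even, and is
\[
\frac{n}{s(s+1)(s+2)}+o(n),\qquad s=\sqrt{4m^2+1},
\]
if $d$ is odd.
\end{theorem}

\begin{proof}
Take $q=1$. The walk of $\pi$ is the killed walk conditioned on the event in \eqref{eq:dom}. By Theorem~\ref{thm:main}, this event has probability at least $n^{-\alpha-1}$ for large $n$. A diagonal pair of an outer coordinate starts at a marginal state. So by Lemma~\ref{lem:marginal}, there are $O(\log n)$ such pairs with conditional probability tending to $1$. This settles the even case.

For odd $d$, the ratio of the mean number of diagonal pairs in a block to its mean length is $b_q/(x_0b_x)$. Differentiating $b(x_0,q)=1$ shows that this equals $d\log\Lambda/dq$. We have $d\log x/d\log v=\Delta$. At $q=1$, \eqref{eq:Delta} gives $\Delta=2/((s+1)(s+2))$, while $d\log v_0/dq=-1/s$. The ratio is thus $2/(s(s+1)(s+2))$, and by Lemma~\ref{lem:block}(3) half of it comes from fixed points. Deviations of order $n$ in sums over independent blocks are exponentially unlikely, so they remain unlikely after conditioning.
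\end{proof}

The generating function of $\D^2_{2n}(3142)$ by length and fixed points is algebraic \cite{BEM}. For long decreasing patterns, the refinement by $\diag$ behaves very differently. Our proof adapts the irrational exponent argument of \cite{BRS}.

\begin{theorem}\label{thm:dfinite}
For every odd $d\ge5$, the series $F(x,q)=\sum_{n\ge0}a_n(q)x^n$ is not D-finite.
\end{theorem}

\begin{proof}
We first show that $\alpha$ is a continuous, nonconstant function of $q\in(\frac12,1]$. Since $m\ge2$, the cone \eqref{eq:cone} grows strictly with $\kappa$, by a continuous family of linear maps. Hence $\alpha$ is continuous and strictly decreasing in $\kappa$. Also $\kappa$ is continuous in $q$, because $x_0<x_c$. So it suffices to prove that $\kappa\to\infty$ as $q\downarrow\frac12$.

In this limit $\Delta\to0$ by \eqref{eq:Delta}, and \eqref{eq:block} gives $\E T=x_0b_x=O(\Delta^{-1})$. Consider the blocks whose first round is up--rest--rest--rest, whose last round is rest--down--rest--rest, and which stay positive in between. They have $n_C=0$. Let $a$ mark $n_A$. By the usual first-passage decomposition, their generating function is $2m^3xv_a$, where
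\[
v_a=x\varphi_a(v_a),\qquad\varphi_a(v)=m(a+mv)(2m+v)^2.
\]
At $a=1$ and $x=x_0$, implicit differentiation gives $\partial_av_a\asymp\Delta^{-1}$ and
\[
\partial_a^2v_a\ge x_0\varphi''(v_0)(\partial_av_a)^2/\Delta\asymp\Delta^{-3},
\]
with constants independent of $q$. Thus $\E(n_A-n_C)^2$ has order at least $\Delta^{-3}$, and $\kappa\to\infty$.

Suppose now that $F$ is D-finite. Then it is annihilated by a nonzero differential operator $\mathcal L$ in $x$ with coefficients in $\Q[x,q]$, and we may assume that $\mathcal L$ stays nonzero at every value of $q$. For algebraic $q\in(\frac12,1]$, the series $F(\cdot,q)$ is a $G$-function, since $a_n(q)$ is an integer polynomial of degree at most $2n$ with exponentially bounded coefficients. By the theorem of Andr\'e, Chudnovsky and Katz (see \cite{FR}), near $x_0$ it is a finite sum of terms
\[
(x_0-x)^r\log^j(x_0-x)f(x),\qquad r\in\Q,\ j\in\mathbb N,\ f\text{ analytic}.
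\]
On the other hand, Theorem~\ref{thm:main} gives $\partial_x^iF=(x_0-x)^{\alpha-1-i+o(1)}$ as $x\uparrow x_0$, for each integer $i>\alpha$. Therefore $\alpha(q)$ is rational whenever $q$ is algebraic.

If moreover $\alpha(q)$ is not an integer, the terms with $r\equiv\alpha\pmod1$ form a solution of $\mathcal L$ with leading exponent $\alpha-1$. So $\alpha-1$ is a root of the indicial polynomial of $\mathcal L$ at $x_0$. The point $x_0$ is an algebraic function of $q$, and so are the coefficients of this polynomial, apart from finitely many values of $q$. Hence there is a nonzero $P\in\Q[q,r]$ such that $P(q,\alpha(q))=0$ for all but finitely many of these algebraic $q$. By continuity, this holds for all $q$ at which $\alpha(q)$ is not an integer.

Choose an irrational algebraic number $r$ in the range of $\alpha$ with $P(\cdot,r)\not\equiv0$. Any $q$ with $\alpha(q)=r$ is then algebraic, which is a contradiction.
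\end{proof}

\section{Dumont permutations avoiding an indecomposable pattern}\label{sec:general}

For a general pattern we have no encoding by walks, and we use dense zero-one matrices instead. Let $\mathrm{ex}(u,\tau)$ be the largest number of ones in a $u\times u$ matrix that avoids $\tau$, and let $c(\tau)=\lim\mathrm{ex}(u,\tau)/u$. We need two results.
\begin{itemize}
\item $L(\tau)\le2.88\,c(\tau)^2$ \cite{Cibulka}.
\item If $1/u<\delta<1$ and $\mathrm{ex}(u,\tau)<\delta u^2$, then $c(\tau)\le2u^{3+\lceil-\log u/\log\delta\rceil}$ \cite[Theorem 1.5]{CK}.
\end{itemize}

\begin{theorem}\label{thm:general}
There is an absolute constant $c_0>0$ with the following property. For every indecomposable pattern $\tau$ of length at least $3$ and for $i=1,2$, the limit $\Lambda^i(\tau)=\lim|\D^i_{2n}(\tau)|^{1/n}$ exists and satisfies
\[
c_0\,L(\tau)^{1/120}\le\Lambda^i(\tau)\le L(\tau)^2.
\]
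\end{theorem}

\begin{proof}
Direct sums preserve both Dumont conditions and the avoidance of $\tau$. Hence $|\D^i_{2n}(\tau)|$ is supermultiplicative, and the limit exists and equals the supremum. The upper bound is clear. Direct sums of copies of $21$ show that $\Lambda^i(\tau)\ge1$, so we may assume that $L(\tau)$ is large.

Let $u$ be the largest integer with $2u^{15}<c(\tau)$. Then $u$ has order at least $L(\tau)^{1/30}$. Taking $\delta=u^{-1/12}$, we obtain a $\tau$-avoiding $u\times u$ matrix with at least $u^{23/12}$ ones. Put $w=\lfloor u^{11/12}/10\rfloor$. At least $5w$ columns of this matrix contain at least $5w$ ones each.

Choose two rows independently and uniformly. For any such column, with probability $(w/u)^2$ the first row contains one of its ones ranked $w+1,\dots,2w$ from the bottom, and the second contains one ranked $3w+1,\dots,4w$. So we can fix three horizontal bands such that at least $w^3/u^2$ columns have $w$ or more ones in each band.

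Consider the triples $(x,l,t)$, where $x$ is one of these columns, and $l$ and $t$ are the rows of ones in its bottom and top bands. There are at least $w^5/u^2$ triples, and $(l-x,t-x)$ takes fewer than $4u^2$ values. With $r=\lfloor w^5/(16u^4)\rfloor$, we thus find $4r$ triples $(x_j,l_j,t_j)$ that increase in all three coordinates.

In any $r$ of these columns, we can select middle-band ones in distinct rows in at least $(w/2)^r$ ways. A given pattern arises from at most $\binom ur$ selections. So the selections realize at least
\begin{equation}\label{eq:many}
\Bigl(\frac{wr}{2eu}\Bigr)^r\ge\bigl(c_1\sqrt u\bigr)^r
\end{equation}
different patterns, where $c_1>0$ is absolute.

For the second kind, select the top one in $x_j$ for odd $j$, the bottom one for even $j\le2r$, and a middle-band one for even $j>2r$. The resulting permutation avoids $\tau$. It satisfies $\pi(2j-1)=2r+j$ for $j\le 2r$, $\pi(2j)=j$ for $j\le r$, and $\pi(2j)\le2r$ for $j>r$. Thus it belongs to $\D^2_{4r}(\tau)$.

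For the first kind, repeat the construction with rows and three vertical bands, this time grouping the triples by $(l+x,t-x)$. We obtain $4r$ rows, numbered from the bottom, whose left ones form a decreasing sequence and whose right ones form an increasing sequence. Select the left ones of rows $1$ and $2$, the right one of row $3$, and middle-band ones of rows $5,7,\dots,2r+3$. In the rows $4,6,\dots,2r+4$ we may further select a left one, which is a descent top, or a right one, which is not. Neither choice affects whether any other entry is a descent top. We use these rows as needed so that, in order of value, the entries alternate between the two types and end with a descent top. This gives a $\tau$-avoiding Dumont permutation of the first kind, in which the middle-band pattern occupies the $r$ positions following the entry $1$. We extend it to length $4r$ by direct sums with $21$.

In both cases $|\D^i_{4r}(\tau)|$ is at least the quantity in \eqref{eq:many}. Therefore $\Lambda^i(\tau)\ge\sqrt{c_1}\,u^{1/4}$, as required.
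\end{proof}

Almost all permutations are indecomposable, so the bounds of \cite{Geneson} quoted in Section 1 give the following.

\begin{corollary}
For $i=1,2$, we have $\Lambda^i(\tau)=\exp(k^{1/2+o(1)})$ for almost all patterns $\tau$ of length $k$.
\end{corollary}

\end{document}
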